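# Counting boxes: a short proof of the average complexity bound for Plantinga–Vegter subdivision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tonelli-Cueto and Tsigaridas proved that Plantinga–Vegter subdivision of the cube, run on a random sparse polynomial, produces an expected number of boxes that is polynomial in the degree. We prove a stronger statement in half a page, by adding up the probabilities that individual boxes fail the stopping test. The proof uses only that a shear preserves volume, Markov's inequality, and two geometric series.

## 1. The known theorem and the new one

Let $n,d\ge1$. For a real polynomial $f=\sum_\alpha f_\alpha X^\alpha$ in $n$ variables of degree at most $d$, write $\|f\|=\sum_\alpha|f_\alpha|$.

**The algorithm.** Call the box $x+[-r,r]^n$, of midpoint $x$ and radius $r$, *bad* if

$$
|f(x)|\le d\,r\,\|f\|\qquad\text{and}\qquad \|\nabla f(x)\|_1\le\sqrt{2n}\,d^2r\,\|f\|. \tag{1}
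$$

Start from $[-1,1]^n$, and cut each bad box into $2^n$ equal boxes until no bad box remains. Let $N$ be the final number of boxes. This is the interval version of the Plantinga–Vegter subdivision [PV] analysed in [TT, §5.1]: condition (1) says exactly that both interval approximations used there contain $0$.

**The random model.** Let $M$ be a set of exponents of degree at most $d$ that contains $0,e_1,\dots,e_n$, and let $p\ge1$. A random polynomial $f=\sum_{\alpha\in M}f_\alpha X^\alpha$ is *$p$-zintzo* if its coefficients are independent, each $f_\alpha$ has a density bounded by some $\rho_\alpha$, and

$$
\mathbb P(|f_\alpha|>t)\le 2e^{-(t/L_\alpha)^p}\qquad\text{for all }t\ge L_\alpha ,
$$

with some $L_\alpha>0$. Put

$$
L=\sum_{\alpha\in M}L_\alpha,\qquad \rho=(\rho_0\rho_{e_1}\cdots\rho_{e_n})^{1/(n+1)}.
$$

The main theorem of [TT] is the following. Numbering refers to the arXiv version.

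**Theorem A** (Tonelli-Cueto and Tsigaridas [TT, Theorems 2.2, 7.19, 7.20]). *For a $p$-zintzo polynomial, $\mathbb EN$ is at most*

- **(a)** $2n^{3/2}|M|\,d^{2n}\big(20(n+1)L\rho\big)^{n+1}$ *if $p=2$;*
- **(b)** $2n^{3/2}(n+1)^{1/p-1/2}|M|\,d^{2n}\big(64\,n^{1/p}(n+1)^{1/p}L\rho\big)^{n+1}$ *for every $p\ge1$;*
- **(c)** $2n^{3/2}(10(n+1))^{n+1}d^{2n}|M|^{n+2}$ *if the coefficients are standard Gaussian;*
- **(d)** $2n\,32^{n+1}d^{2n}|M|^{n+2}$ *if the coefficients are uniform on $[-1,1]$.*

**The known proof.** The only proof I know is that of [TT], which follows the scheme of Cucker, Ergür and Tonelli-Cueto [CET1]. It has four stages.

1. Lipschitz estimates for $f$ and $\nabla f$ bound the size of a bad box from below, in terms of a local condition number $C(f,x)$.
2. The continuous amortization theorem of Burr, Krahmer and Yap [BKY, B] then bounds $N$ by a multiple of $\int C(f,x)^n\,dx$.
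3. A tail bound for $C(f,x)$ is derived from the Rudelson–Vershynin theorem on densities of projections [RV], with the constant of Livshyts, Paouris and Pivovarov [LPP]. This also uses the singular value decomposition and the Cauchy–Binet formula.
4. The tail bound is integrated using the Gamma function and Stirling's formula.

The later analyses [CET2, ETT], which concern other norms and other random models, also go through condition numbers.

**What is new.** We give a direct proof of the following stronger theorem.

**Theorem 1.** *Let $f$ be a random polynomial in $n$ variables of degree at most $d$. Suppose that, conditionally on the other coefficients, the vector $(f_0,f_{e_1},\dots,f_{e_n})$ has a density bounded by $\rho^{n+1}$. Let $q=(n+1)(2n+1)$, and suppose that $\mu=(\mathbb E\|f\|^q)^{1/q}$ is finite. Then*

$$
\mathbb EN\le 9\left(6\rho\mu\,d^{\,2-\frac1{n+1}}\right)^n .
$$

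The proof needs no condition number, Lipschitz estimate, amortization theorem or projection theorem. Two observations remove them.

- The algorithm only tests midpoints of dyadic boxes, and these points do not depend on $f$. So linearity of expectation applies directly, and we never compare $f$ at two different points.
- Once the nonlinear part of $f$ is fixed, $(f(x),\nabla f(x))$ is a volume-preserving function of the other $n+1$ coefficients. So no projection has to be estimated.

Theorem 1 implies all four parts of Theorem A, including the constants (§3). It requires one finite moment in place of exponential tails, and it does not require independence. It lowers the exponent of $d$, and it replaces $|M|^{n+2}$ by $|M|^n$ in (c) and (d).

Two ideas are kept from [TT]: treating a large $\|f\|$ as a separate event, and using the monomials $1,X_1,\dots,X_n$, which supply the Cauchy–Binet minor there. Counting the nodes of a random tree by linearity of expectation is a standard device, as is freezing coefficients. The latter is used in [ETT], where it is followed by an appeal to [RV].

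## 2. Proof of Theorem 1

Put $R=3\rho\mu\,d^{\,2-1/(n+1)}$.

**Step 1: one point.** Write $f=f_0+\langle a,X\rangle+g$, where $g$ collects the terms of degree at least $2$. For fixed $g$ and $x$, the map

$$
(f_0,a)\longmapsto\big(f(x),\nabla f(x)\big)=\big(f_0+\langle a,x\rangle+g(x),\ a+\nabla g(x)\big)
$$

is a shear followed by a translation, so it preserves volume. Hence $(f(x),\nabla f(x))$ has density at most $\rho^{n+1}$, conditionally on $g$ and therefore also unconditionally. The $\ell^1$-ball of radius $v$ in $\mathbb R^n$ has volume $(2v)^n/n!$, so

$$
\mathbb P\big(|f(x)|\le u,\ \|\nabla f(x)\|_1\le v\big)\le\rho^{n+1}\cdot 2u\cdot\frac{(2v)^n}{n!}. \tag{2}
$$

**Step 2: one box.** Fix a box of radius $r$ and a number $\lambda>0$. If the box is bad, then either $\|f\|>\lambda\mu$, or (1) holds with $\lambda\mu$ in place of $\|f\|$. By Markov's inequality and (2),

$$
\mathbb P(\text{bad})\le\lambda^{-q}+\frac{2(8n)^{n/2}}{n!}\,d^{2n+1}(\rho\mu r\lambda)^{n+1}\le\lambda^{-q}+(Rr\lambda)^{n+1}.
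$$

Here the fraction is at most $3^{n+1}$, because $n!^2=\prod_{j=1}^n j(n+1-j)\ge n^n$. The choice $\lambda=(Rr)^{-1/(2n+2)}$ makes the last two terms equal and gives

$$
\mathbb P(\text{bad})\le 2(Rr)^{n+1/2}. \tag{3}
$$

**Step 3: all boxes.** At level $k\ge0$, the cube has $2^{kn}$ dyadic boxes of radius $2^{-k}$. Let $S$ be the total number of bad dyadic boxes. Put $t_k=R2^{-k}$, so that $2^{kn}=R^nt_k^{-n}$. Use the trivial bound $1$ when $t_k>1$, and (3) when $t_k\le1$:

$$
\mathbb ES\le R^n\Big(\sum_{t_k>1}t_k^{-n}+2\sum_{t_k\le1}t_k^{1/2}\Big)\le R^n\Big(2+\frac{2}{1-2^{-1/2}}\Big)<9R^n.
$$

In particular, the algorithm stops almost surely. The initial cube is always bad, since $|f(0)|$ and $\|\nabla f(0)\|_1$ are at most $\|f\|$. So every final box is one of the $2^n$ children of a bad dyadic box. Thus $N\le2^nS$, and $\mathbb EN\le9(2R)^n$. ∎

## 3. Theorem 1 implies Theorem A

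Let $f$ be $p$-zintzo. By independence, the density hypothesis of Theorem 1 holds with the same $\rho$. It remains to compare constants.

Put $Z=(|f_\alpha|/L_\alpha)^p$. Then $\mathbb P(Z>s)\le3e^{-s}$ for all $s\ge0$, the case $s<1$ being trivial. Integrating, and applying the AM–GM inequality to the $q\ge6$ numbers $3,2,3,4,\dots,q$, we get

$$
\mathbb EZ^q\le3\,q!\le(q/2+1)^q\le(n+1)^{2q}.
$$

By Jensen's inequality, $(\mathbb E|f_\alpha|^q)^{1/q}\le(n+1)^{2/p}L_\alpha$. The triangle inequality in $L^q$ gives $\mu\le(n+1)^{2/p}L$. Therefore

$$
\mathbb EN\le9\big(6(n+1)^{2/p}L\rho\big)^n d^{2n}. \tag{4}
$$

Theorem A has one more power of $L\rho$, so we check that $L\rho$ is not small. For each $\alpha$,

$$
\tfrac23<1-2e^{-2}\le\mathbb P(Z\le2)\le2\cdot2^{1/p}L_\alpha\rho_\alpha .
$$

Applying AM–GM to $L_0,L_{e_1},\dots,L_{e_n}$ now yields

$$
L\rho\ge\frac{n+1}{3\cdot2^{1/p}}\ge\frac{(n+1)^{1-1/p}}3\ge\frac13. \tag{5}
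$$

**Parts (a) and (b).** Let $Q$ be the quantity raised to the power $n+1$ in either statement. Then $Q\ge9$ by (5). Also $Q\ge6(n+1)^{2/p}L\rho$, where in (b) we use $n+1\le2n$. So (4) gives $\mathbb EN\le Q^{n+1}d^{2n}$. In both statements the product of the remaining factors is at least $1$, since $|M|\ge n+1$.

**Part (c).** Take $p=2$, $L_\alpha=\sqrt2$ and $\rho=1/\sqrt{2\pi}$. Then (4) gives

$$
\mathbb EN\le9\big(4(n+1)|M|\big)^nd^{2n},
$$

which is smaller than the bound in (c).

**Part (d).** Here $\rho=1/2$ and $\mu\le|M|$. Theorem 1 gives

$$
\mathbb EN\le9(3|M|)^nd^{2n},
$$

which is smaller than the bound in (d). ∎

The smoothed version also follows. For a fixed polynomial $h\ne0$ of degree at most $d$ and $\sigma>0$, Theorem 1 applies to $h+\sigma\|h\|f$, with $\rho\mu$ replaced by $\rho(\mu+1/\sigma)$.

## 4. By-products

The proof of the main theorem is complete. This section shows that (2) and (3) also give short proofs of companion results in [TT].

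### 4.1 The tail of the condition number

Let $C(f,x)=\|f\|/\max\{|f(x)|,\|\nabla f(x)\|_1/d\}$. The next statement is [TT, Theorems 7.16 and 7.17] with a factor $\sqrt n$ removed. The truncation is the one used there, and (2) replaces the projection theorem.

**Proposition 2.** *If $f$ is $p$-zintzo, $x\in[-1,1]^n$ and $t\ge e$, then*

$$
\mathbb P\big(C(f,x)\ge t\big)\le d^n|M|\Big(\frac{8W}{t}\Big)^{n+1},\qquad\text{where } W=\frac{L\rho\,(\ln t)^{1/p}}{(n+1)^{1-1/p}}.
$$

*Proof.* Let $s=((n+1)\ln t)^{1/p}$, so that $\rho Ls=(n+1)W$. If $\|f\|>Ls$, then some $|f_\alpha|$ exceeds $L_\alpha s$. This has probability at most $2|M|t^{-n-1}$. Applying (2) with $u=Ls/t$ and $v=du$, we obtain

$$
t^{n+1}\,\mathbb P\big(C(f,x)\ge t\big)\le2|M|+d^n\frac{(n+1)^{n+1}}{n!}(2W)^{n+1}.
$$

We have $3W\ge1$ by (5), and $(n+1)^{n+1}/n!\le(n+1)e^{n+1}\le|M|e^{n+1}$. The claim follows from $2\cdot3^{n+1}+(2e)^{n+1}\le8^{n+1}$. ∎

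### 4.2 The Descartes solver

From now on $n=1$, the polynomial $f$ is supported on $M$ and satisfies the hypotheses of Theorem 1, and $R=3\rho\mu d^{3/2}$.

The degree-$m$ *Bernstein coefficients* $c_0,\dots,c_m$ of a polynomial $h$ of degree at most $m$ on $J=[y,z]$ are defined by

$$
h\big((1-s)y+sz\big)=\sum_{i=0}^m c_i\binom mi s^i(1-s)^{m-i}.
$$

Let $\operatorname{var}(J)$ be the number of sign changes in the degree-$d$ Bernstein coefficients of $f$ on $J$. The Descartes solver starts from $[-1,1]$ and bisects $J$ whenever $\operatorname{var}(J)\ge2$.

As in [TT], we use two classical facts about the rule of signs (see [E] and [JS, §2]):

- if $J$ is cut into $J_1$ and $J_2$, then $\operatorname{var}(J_1)+\operatorname{var}(J_2)\le\operatorname{var}(J)$;
- $\operatorname{var}([0,1])$ and $\operatorname{var}([-1,0])$ are at most $|M|-1$.

They show that at most $|M|$ intervals are bisected at each level.

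**Proposition 3.** *For every integer $\ell\ge1$, the size $T$ of the Descartes tree satisfies*

$$
(\mathbb ET^\ell)^{1/\ell}\le1+6|M|\,(1+\ell+\log_2R).
$$

*Proof.* We first show that the solver only bisects bad intervals. Let $J=[y,z]\subseteq[-1,1]$ have midpoint $x$ and radius $r$. Expanding

$$
\big((1-s)y+sz\big)^j\big((1-s)+s\big)^{m-j}
$$

shows that each Bernstein coefficient of $X^j$ is an average of products of $j$ endpoints of $J$. Each such product is within $jr$ of $x^j$. By linearity, all Bernstein coefficients of $h$ are within $mr\|h\|$ of $h(x)$.

Thus, if $|f(x)|>dr\|f\|$, the Bernstein coefficients $c_i$ of $f$ all have the same sign. If $|f'(x)|>d^2r\|f\|$, then, since $\|f'\|\le d\|f\|$, the degree-$(d-1)$ Bernstein coefficients of $f'$ all have the same sign. These equal $d(c_{i+1}-c_i)/(2r)$, so the sequence $(c_i)$ is monotone. In both cases $\operatorname{var}(J)\le1$. Hence every bisected interval is bad.

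Let $D$ be the depth of the tree, so that $T\le1+2|M|D$. By (3), for every integer $k\ge0$,

$$
\mathbb P(D>k)\le2^k\cdot2(R2^{-k})^{3/2}=2^{-(k-k_0)/2},\qquad k_0=2+3\log_2R.
$$

Here $k_0\ge0$, by (3) applied to the initial interval, which is always bad. It follows that $\mathbb P(D>k_0+1+s)\le e^{-s/3}$ for all real $s\ge0$. Therefore $(\mathbb ED^\ell)^{1/\ell}\le k_0+1+3\ell$. ∎

For $p$-zintzo polynomials, $R\le12L\rho\,d^{3/2}$ by §3. For Gaussian or uniform coefficients, $L\rho\le|M|\le d+1$, so

$$
\mathbb ET^\ell\le O\big(|M|(\ell+\log d)\big)^\ell .
$$

This implies the bound $O(\ell|M|\log d)^\ell$ of [TT, Theorem 2.3], without separation bounds, Smale's $\gamma$ or the circle theorems.

### 4.3 Root separation

**Proposition 4.** *Let $r=2^{-k}\le1/(2d)$, with $k$ an integer. The probability that some closed complex disc of radius $r$ with centre in $[-1,1]$ contains two roots of $f$, counted with multiplicity, is at most $2(6R)^{3/2}\sqrt r$.*

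*Proof.* Such a disc lies in the disc $\Delta$ of radius $2r$ around the midpoint $x$ of a dyadic interval of level $k$. Since $(1+1/d)^d<3$, we have $|f'|\le3d\|f\|$ and $|f''|\le3d^2\|f\|$ on $\Delta$.

The polynomial $f$ has a zero in $\Delta$, so $|f(x)|\le6rd\|f\|$. Its derivative has mean zero on the segment joining the two roots, or vanishes at a double root, so $|f'(x)|\le6rd^2\|f\|$. Thus $x+[-6r,6r]$ is bad. Now sum (3) over the $1/r$ possible midpoints. ∎

A separation estimate of this kind is what [TT, Theorems 2.4 and 7.24] combine with the cost analysis of the Jindal–Sagraloff solver [JS]. The bit-operation counts in those theorems are separate from Theorem A and are not rederived here.

## References

- **[B]** M. Burr, *Continuous amortization and extensions: with applications to bisection-based root isolation*, J. Symbolic Comput. 77 (2016).
- **[BKY]** M. Burr, F. Krahmer, C. Yap, *Continuous amortization: a non-probabilistic adaptive analysis technique*, ECCC TR09-136 (2009).
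- **[CET1]** F. Cucker, A. Ergür, J. Tonelli-Cueto, *Plantinga–Vegter algorithm takes average polynomial time*, ISSAC 2019, arXiv:1901.09234. Extended version: *On the complexity of the Plantinga–Vegter algorithm*, arXiv:2004.06879.
- **[CET2]** F. Cucker, A. Ergür, J. Tonelli-Cueto, *Functional norms, condition numbers and numerical algorithms in algebraic geometry*, Forum Math. Sigma 10 (2022), arXiv:2102.11727.
- **[E]** A. Eigenwillig, *Real root isolation for exact and approximate polynomials using Descartes' rule of signs*, PhD thesis, Universität des Saarlandes, 2008.
- **[ETT]** A. Ergür, J. Tonelli-Cueto, E. Tsigaridas, *Beyond worst-case analysis for root isolation algorithms*, ISSAC 2022, arXiv:2202.06428.
- **[JS]** G. Jindal, M. Sagraloff, *Efficiently computing real roots of sparse polynomials*, ISSAC 2017, arXiv:1704.06979.
- **[LPP]** G. Livshyts, G. Paouris, P. Pivovarov, *On sharp bounds for marginal densities of product measures*, Israel J. Math. 216 (2016).
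- **[PV]** S. Plantinga, G. Vegter, *Isotopic approximation of implicit curves and surfaces*, Symposium on Geometry Processing, 2004.
- **[RV]** M. Rudelson, R. Vershynin, *Small ball probabilities for linear images of high-dimensional distributions*, Int. Math. Res. Not. (2015).
- **[TT]** J. Tonelli-Cueto, E. Tsigaridas, *Condition numbers for the cube. I: Univariate polynomials and hypersurfaces*, J. Symbolic Comput. 115 (2023), arXiv:2006.04423.
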